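\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\kl}{\mathsf{d}}
\newcommand{\ent}{\mathsf{h}}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\res}{res}
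\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{The List-Decoding Capacity for Insertions and Deletions\\ Is Polynomial in the Gap to the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary codes of positive rate can be list-decoded from a $\gamma$-fraction of insertions together with a $\delta$-fraction of deletions exactly when $\eps=1-\gamma-2\delta$ is positive. If only one kind of error occurs, rate $\Omega(\eps^2)$ is achievable. If both occur, the best known rate near the threshold is $\exp(-\widetilde O(\eps^{-10}))$, even non-constructively.

We show that the list-decoding capacity is $\eps^{\Theta(1)}$ along the whole boundary of the feasible region, over every fixed alphabet. We also construct codes of rate $\mathrm{poly}(\eps)$ and list size $\mathrm{poly}(1/\eps)$ that are encodable and list-decodable in time $\mathrm{poly}(n/\eps)$. The main ingredient is a random string built from Markov chains at only $O(\log(1/\eps))$ scales. Whatever a received word gains by imitating one of these scales, it loses against the others.
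\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about any adversarial error model is how much rate remains when the noise is within $\eps$ of the largest tolerable amount. For list-decoding from bit flips the answer is $\Theta(\eps^2)$, and for erasures it is $\eps$. Uniformly random codes attain both. For insertions and deletions over a fixed alphabet, uniformly random codes do not even reach the noise threshold, and it has not been known whether the answer is polynomially or exponentially small in $\eps$. We show that it is polynomial.

Let $\Sigma=[q]$. A code $\cC\subseteq\Sigma^n$ is \emph{$(\gamma,\delta,L)$-list-decodable} if every string can be obtained from at most $L$ codewords by at most $\gamma n$ insertions and at most $\delta n$ deletions. Its rate is $\frac1n\log_q|\cC|$. The \emph{list-decoding capacity} $C_q(\gamma,\delta)$ is the supremum of the rates achievable with $L$ polynomial in $n$.

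\paragraph{Prior work on the capacity of list-decoding from insertions and deletions.}
Guruswami, Haeupler, and Shahrasbi~\cite{GHS21} determined where the capacity is positive. This happens exactly when
\[
\gap_q(\gamma,\delta)=\max_{1\le i<q}\left(1-\frac{q(\gamma+2i\delta)}{i(2q-i-1)}\right)
\]
is positive. In the binary case, $\gap_2(\gamma,\delta)=1-\gamma-2\delta$. For $\eps=\gap_q(\gamma,\delta)$ tending to $0$, their construction and an upper bound of Haeupler and Shahrasbi~\cite[Theorem 2.2]{HS22} give
\begin{equation}\label{eq:prior}
\exp\left(-O\left(\eps^{-10}\log^2(1/\eps)\right)\right)\le C_q(\gamma,\delta)\le\eps .
\end{equation}
The upper bound holds for every positive gap.

Much more is known when only one kind of error occurs. Random codes give $C_2(0,\delta)\ge 1-h(\delta)$, where $h$ is the binary entropy function~\cite{HSS18}, and efficient deletion codes of rate $\mathrm{poly}(\eps)$ were constructed by Guruswami and Wang~\cite{GW17}. Recently, Con, Doron, and Ribeiro~\cite{CDR26} sampled codewords from a two-state Markov chain to prove that
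\[
C_2(\gamma,0)=(1+\gamma)\left(1-h\left(\frac{\gamma}{1+\gamma}\right)\right).
\]
Both expressions are $\Theta(\eps^2)$. These results concern the two endpoints of the segment $\gamma+2\delta=1$. Near every other point of the segment, the best lower bound has remained the one in~\eqref{eq:prior}.

\subsection{Our contributions}

\subsubsection{The capacity is polynomial in the gap}

Our main result closes the exponential gap in~\eqref{eq:prior} for every alphabet and every mixture of errors.

\begin{restatable}[Polynomial capacity; see Section~\ref{sec:codes}]{theorem}{capthm}\label{thm:cap}
For every $q\ge2$ there is a constant $c_q$ such that, whenever $\gamma,\delta\ge0$ and $\eps=\gap_q(\gamma,\delta)>0$,
\[
(\eps/2)^{c_q}\le C_q(\gamma,\delta)\le\eps .
\]
\end{restatable}

We do not determine the best exponent, and the one given by our proof is large. The exact capacity for mixed errors remains open.

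\subsubsection{Efficient codes}

Polynomial rate can also be attained efficiently, by a single code for all mixtures of errors.

\begin{restatable}[Efficient codes; see Section~\ref{sec:codes}]{theorem}{effthm}\label{thm:eff}
For every $q\ge2$ there is a constant $c_q$ such that the following holds for all $\eps\in(0,1/2]$ and $n\ge\eps^{-c_q}$. There is a code $\cC\subseteq\Sigma^n$ of rate at least $\eps^{c_q}$ that is $(\gamma,\delta,\eps^{-c_q})$-list-decodable for all $(\gamma,\delta)$ with $\gap_q(\gamma,\delta)\ge\eps$. It can be constructed deterministically in time $2^{\mathrm{poly}(1/\eps)}\mathrm{poly}(n)$, and can then be encoded and list-decoded in time $\mathrm{poly}(n/\eps)$.
\end{restatable}

The list size here is independent of $n$, whereas that of~\cite{GHS21} grows slowly with $n$.

\subsubsection{A random string that no received word can imitate}

Both theorems follow from a statement about longest common subsequences. For $1\le i<q$, define the \emph{score}
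\[
S_i(x,y)=(2i+1)\LCS(x,y)-\frac{i(i+1)}{q}|x|-|y| .
\]
This is an unnormalized form of the advantage used in~\cite{GHS21}.

\begin{restatable}[Main technical result; see Section~\ref{sec:mix}]{theorem}{mainthm}\label{thm:main}
For every $q\ge2$ there is a constant $c_q$ such that, for all $\eps\in(0,1/2]$ and $n\ge\eps^{-c_q}$, some random string $X\in\Sigma^n$ satisfies
\[
\Pr\left[\max_i S_i(X,y)\ge\eps n\right]\le q^{-\eps^{c_q}n}\qquad\text{for every string } y.
\]
\end{restatable}

We describe the idea for $q=2$, where the score is $3\LCS(x,y)-|x|-|y|$. Against a balanced string with long runs, the words $0^{n/2}$ and $(01)^n$ both score about $0$. If the runs have length about $2^j$, a word that varies at scale $2^j$ can do better. We call this \emph{resonance}. The variances of $y$ at the different scales have a bounded sum, so resonance can be diluted by choosing among $\mathrm{poly}(1/\eps)$ scales. This is the mechanism behind the analysis in~\cite{GHS21} of the codes of Bukh and Ma~\cite{BM14}. It requires exponentially long runs.

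With only $O(\log(1/\eps))$ scales we cannot dilute resonance enough, so we cancel it. Take a Markov string with runs of length about $2^j$, and give it a small bias whose sign changes at a much larger scale $2^k$. A word that varies at a scale between $2^j$ and $2^k$ spends too much of $X$ waiting for the locally rarer letter, and its score is \emph{negative}. Thus $y$ may gain at scales near $j$ and $k$, but pays a \emph{penalty} at all scales in between. We draw $j$ and $k$ from truncated geometric distributions with ratio close to $1$. Up to an error of $O(\eps)$, each scale is then far more likely to lie inside $[j,k]$ than near its ends, and the penalty outweighs the resonance.

Two obstacles stand in the way. The penalty is quadratic in the amplitude of the variations of $y$, so the bound on resonance must be quadratic too, although the optimal alignment sees all of $X$ in advance. Moreover, the alignment may try to seek out resonances and dodge penalties. We handle both with an entropy argument: to learn anything about the future of $X$ from the position of the alignment, the alignment must have deviated from its natural speed, and deviations cost score. Section~\ref{sec:look} proves this for general Markov chains. Section~\ref{sec:two} analyzes a fixed pair $(j,k)$, and Section~\ref{sec:mix} mixes the pairs.

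\subsection{Additional related work}

Over sufficiently large alphabets the capacity approaches $1-\delta$~\cite{HSS18}. For fixed alphabets, \cite{HS22} gives sharper upper bounds than~\eqref{eq:prior} and analyzes uniformly random codes, which cover only part of the feasible region. Johnson-type bounds for insertions and deletions appear in~\cite{Wac18,HY20,Yan26}. Strings with impure runs were used for unique decoding by Bukh, Guruswami, and H{\aa}stad~\cite{BGH17}.

Several of our tools are borrowed. We sample with memory as in~\cite{CDR26}, and we track the variance of $y$ across scales as in~\cite{GHS21}. Bounding selection bias by mutual information is due to Russo and Zou~\cite{RZ16}, and a chained version is due to Asadi, Abbe, and Verd\'u~\cite{AAV18}. Lemma~\ref{lem:move} is in the spirit of the Wasserstein continuity of entropy of Polyanskiy and Wu~\cite{PW16}. Our certificates resemble the perturbed test functions of homogenization theory~\cite{Eva89}, and we regularize $y$ by a Calder\'on--Zygmund stopping time. The concatenation in Section~\ref{sec:codes} follows~\cite{GW17,GHS21}.

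\subsection{AI usage declaration}

The results, proofs, and text of this paper were produced by an AI system.

\section{Preliminaries}

\subsection{Basic notation}

The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $q$ and on constants fixed earlier, and never on $\eps$, on the strings, or on the scales. We write $|\cdot|$ for the length of a string, the measure of a set of reals, and the Euclidean norm of a vector. The norm of $L^2(\R)$ is $\|\cdot\|$. For $b\in\Sigma$, the vector $e_b$ is the point mass at $b$, and $\bar p$ is the uniform distribution on $\Sigma$. Relations involving derivatives are meant almost everywhere.

\subsection{Scores}

If $y$ arises from $x\in\Sigma^n$ by $g$ insertions and $d$ deletions, then $\LCS(x,y)\ge n-d$ and $|y|=n-d+g$. Hence $S_i(x,y)\ge\frac{i(2q-i-1)}{q}n-g-2id$. Since $i(2q-i-1)\ge q$, we get
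\begin{equation}\label{eq:score-gap}
g\le\gamma n,\quad d\le\delta n,\quad \gap_q(\gamma,\delta)\ge\eps>0\quad\Longrightarrow\quad\max_iS_i(x,y)\ge\eps n .
\end{equation}
Also, for strings $x_1,\dots,x_T$, the score $S_i(x_1\cdots x_T,y)$ is the maximum of $\sum_tS_i(x_t,y_t)$ over all ways of writing $y=y_1\cdots y_T$.

\subsection{Signals and scales}

A \emph{signal} is a bounded measurable function $V:\R\to\R^d$ that equals a single constant vector outside a bounded interval. For $l\in\mathbb Z$, let $V_l$ be obtained by averaging $V$ over each dyadic interval of length $2^l$. The differences $D_lV=V_l-V_{l+1}$ are orthogonal, and they sum in $L^2$ to $V$ minus its constant. We measure the variation of $V$ near the scale $a=2^j$ in two ways:
\[
\cR_j(V)=\sum_l2^{-|l-j|/4}\|D_lV\|^2,\qquad
\cN_j(V)=\int_0^\infty\|V(\cdot+ah)-V\|^2\left(h^{-3/2}+h^{-5/2}\right)dh .
\]
The second definition makes sense for any measurable function. Composing $V$ with a $C$-Lipschitz map multiplies $\cN_j$ by at most $C^2$.

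Suppose that $V$ differs from a constant by an $L^2$ function with Fourier transform $\widehat V$. By Plancherel, $\cN_j(V)$ is within constant factors of $\int(|a\xi|^{1/2}+|a\xi|^{3/2})|\widehat V(\xi)|^2d\xi$. If $F$ and $G$ are two such scalar functions, $G$ is Lipschitz, and $G'$ is integrable, then $\int G'=0$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:area}
\left|\int aFG'\right|\le C\sqrt{\cN_j(F)\,\cN_j(G)} .
\end{equation}

\begin{lemma}\label{lem:haar}
Fix a constant $R\ge1$. Let $V$ be a signal, let $\bar V(z)$ be its average over $[z-Ra,z+Ra]$, and let $Y(z)=\frac1a\int_{-\infty}^z(V-\bar V)$. Then $V=\bar V+aY'$ and
\[
\cN_j(\bar V)+\cN_j(Y)+\|\bar V-V_j\|^2\le C\,\cR_j(V).
\]
\end{lemma}
\begin{proof}
Write $D=D_lV$. It has mean zero on dyadic intervals of length $2^{l+1}$ and is constant on their halves. So its primitive has norm at most $C2^l\|D\|$, and
\[
\|D(\cdot+h)-D\|^2\le C\min(1,2^{-l}|h|)\|D\|^2 .
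\]
The maps $V\mapsto\bar V$ and $V\mapsto Y$ are Fourier multipliers of size at most $C/(1+|a\xi|)$. Hence $\cN_j(\bar V)+\cN_j(Y)\le C\int\min(|a\xi|,|a\xi|^{-1})^{1/2}|\widehat V|^2$. With $D$ in place of $V$, this integral is at most $C2^{-|l-j|/2}\|D\|^2$. For $l<j$ this follows from H\"older's inequality and the bound on the primitive. For $l\ge j$ it follows by integrating the bound on shifts against $h^{-3/2}$.

The same two bounds show that the term with index $l$ in
\[
\bar V-V_j=\sum_{l<j}\overline{D_lV}+\sum_{l\ge j}\left(\overline{D_lV}-D_lV\right)
\]
has squared norm at most $C2^{-|l-j|/2}\|D_lV\|^2$. In both cases the triangle inequality and Cauchy--Schwarz finish the proof.
\end{proof}

We also need a local version of $\cR_j$. For $\eps=2^{-\ell}$, put
\[
\res_j[V](z)=\sum_{l\le j+4\ell}2^{-|l-j|/4}|D_lV(z)|^2 .
\]
Let $V$ and $V^I$ be signals bounded by $C$. Suppose that $V^I$ equals $V$ inside an interval $I$ and is constant outside $I$, except within distance $2^j$ of its endpoints. Then
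\begin{equation}\label{eq:local}
\cR_j(V^I)\le\int_I\res_j[V]+C2^j\eps^{-4}+C\eps|I| .
\end{equation}
Indeed, for $l\le j+4\ell$ we have $D_lV^I=\one_ID_lV$ except within distance $C2^j\eps^{-4}$ of the endpoints. The other levels have weight at most $\eps$ and total squared norm at most $C(|I|+2^j)$.

\subsection{Information inequalities}

We use natural logarithms for relative entropy, for mutual information $\mathsf I$, and for differential entropy $\ent$.

\begin{lemma}\label{lem:kl}
Let $\kl$ be the relative entropy of $P$ with respect to $Q$.
\begin{enumerate}
\item[(a)] $|\E_Pf-\E_Qf|^2\le2\kl\,(\E_Pf^2+\E_Qf^2)$.
\item[(b)] If $0\le f\le B$, then each of $\E_Pf$ and $\E_Qf$ is at most twice the other plus $2B\kl$.
\item[(c)] If $|f|\le B$ and $\eta>0$, then $\E_Pf\le\E_Qf+\eta\kl+C_{B,\eta}\E_Qf^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The standard bound $\int(\sqrt{dP}-\sqrt{dQ})^2\le\kl$ gives (a) by Cauchy--Schwarz and (b) by the triangle inequality. For (c), use the Donsker--Varadhan inequality $\E_Pf\le\eta\kl+\eta\ln\E_Qe^{f/\eta}$ and expand the exponential.
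\end{proof}

\begin{lemma}\label{lem:move}
Let $\Lambda$ have a positive density $\varphi$ and be independent of $(U,\Delta)$. Let $Z=U+s\Lambda$ with $s>0$, and let $(\Delta',\Lambda')$ be a conditionally independent copy of $(\Delta,\Lambda)$ given $Z$. If the entropies are finite, then
\[
\ent(Z+\Delta)-\ent(Z)\le\E\left[\ln\varphi(\Lambda')-\ln\varphi\left(\Lambda'+\frac{\Delta-\Delta'}{s}\right)\right].
\]
\end{lemma}
\begin{proof}
Let $p_0$ and $p_1$ be the densities of $Z$ and $Z+\Delta$. By Bayes' rule,
\[
\frac{p_1(Z+\Delta)}{p_0(Z)}=\E\left[\frac{\varphi(\Lambda'+(\Delta-\Delta')/s)}{\varphi(\Lambda')}\ \middle|\ Z,\Delta\right].
\]
Take logarithms, apply Jensen's inequality, and take expectations.
\end{proof}

\section{The value of looking ahead in a Markov chain}\label{sec:look}

Fix a distribution $\pi$ on a finite set $\Omega$, and let $a=2^j$. Let $W_1,\dots,W_T$ be independent, each equal to a symbol $*$ with probability $1-1/a$ and to $\omega\in\Omega$ with probability $\pi_\omega/a$. Starting from a fixed state $\omega_0$, set $\omega_t=\omega_{t-1}$ if $W_t=*$, and $\omega_t=W_t$ otherwise. We call $\omega_1,\dots,\omega_T$ the \emph{$(\pi,a)$-chain}. An index $0\le t<T$ is a \emph{cut} if $W_{t+1}\ne*$.

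We are given signals $f_\omega$ and $v_\omega\ge0$ for each state, and a closed interval $\cJ$. Spending an interval $I$ on one step in state $\omega$ yields the gain
\[
G_\omega(I)=\min_{x\in\cJ}\left(x+\int_I(f_\omega-xv_\omega)\right).
\]
For example, $\cJ=[0,1]$ and $f_\omega=v_\omega$ give $\min(1,\int_Iv_\omega)$, which counts a match if $v_\omega$ marks the occurrences of the letter $\omega$. We want to bound the total gain of a partition that is chosen after the whole chain has been seen.

\subsection{Certificates}

\begin{definition}\label{def:cert}
Suppose that $\pi_\omega\ge1/C_0$ and $|f_\omega|,v_\omega\le C_0$ for all $\omega$. A \emph{$(C_0,\eta,\kappa)$-certificate of mean $\bar\lambda$} consists of functions $(\lambda_\omega)_\omega$, $(\rho_\omega)_\omega$, $\mu$, $\nu$ on $\R$, all bounded by $C_0$, such that:
\begin{enumerate}
\item[(i)] $\lambda_\omega$ and $\rho_\omega$ are $(\kappa/a)$-Lipschitz, and at every point
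\[
\E_\pi\lambda_\omega=\bar\lambda,\qquad\E_\pi\rho_\omega=1,\qquad\rho_\omega\ge0,\qquad\nu\ge1/C_0,\qquad\lambda_\omega\pm\eta\rho_\omega\in\cJ;
\]
\item[(ii)] $\mu-a\lambda_\omega'\ge f_\omega-\lambda_\omega v_\omega+\eta|\nu+a\rho_\omega'-\rho_\omega v_\omega|+\eta\one[\rho_\omega<1/2]$ for every $\omega$.
\end{enumerate}
\end{definition}

One should think of $\lambda$ as the price of a step and of $\mu$ as the price of a unit of length. The pair $(\rho,\nu)$ describes a natural speed, and deviations from it cost $\eta$ per unit. A partition chosen online gains at most about $\bar\lambda T+\int\mu$ in expectation. The next theorem says that seeing the future adds only a term that is quadratic in the oscillation of the certificate. It also allows a bonus whenever a cut falls in one of a given family of short intervals.

\begin{theorem}\label{thm:look}
For all $C_0\ge1$ and $\eta\in(0,1]$ there are $\kappa,C>0$ with the following property. Let $\eps\le1/2$, $a\ge1/\eps$, and $T\ge a/\eps$, and fix a $(C_0,\eta,\kappa)$-certificate of mean $\bar\lambda$ and an interval $I$. Let $\cQ$ be a family of disjoint dyadic intervals with lengths in $[1,\kappa a]$. Let $e(z)$ be the length of the member containing $z$, or $0$ if there is none. Put
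\[
\cE=\cN_j(\lambda)+\cN_j(\rho)+a^{-1/2}\sum_{Q\in\cQ}|Q|^{3/2}+\eps(T+|I|).
\]
Then, with probability at least $1-2e^{-\eps^2T/a}$, every partition of $I$ into consecutive, possibly empty, intervals $I_t=[z_{t-1},z_t)$ satisfies
\begin{equation}\label{eq:look}
\sum_{t=1}^TG_{\omega_t}(I_t)+C_0\sum_{t\text{ a cut}}e(z_t)\le\bar\lambda T+\int_I\mu+C\cE .
\end{equation}
\end{theorem}

\begin{proof}
By a Chernoff bound, there are more than $2T/a$ cuts with probability at most $e^{-T/(3a)}$. Consider the event that there are at most $2T/a$ cuts and \eqref{eq:look} fails. Suppose that it has probability at least $e^{-\eps^2T/a}$. We condition on it from now on, and choose a violating partition for each outcome. We will show that \eqref{eq:look} holds in expectation, which is a contradiction. No constant below depends on $\kappa$, which is taken small.

\paragraph{Step 1: Applying the certificate.}
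The function $\phi_\omega(z)=\int_0^z\nu+a\rho_\omega(z)$ has derivative in $[1/(2C_0),2C_0]$. Define
\[
U_t=\phi_{\omega_t}(z_t)-t,\qquad d_t=\phi_{\omega_{t+1}}(z_{t+1})-\phi_{\omega_{t+1}}(z_t)-\rho_{\omega_t}(z_t),
\]
and the total deviation
\[
\cD=\sum_{t<T}\Big(|d_t|+\big|\{z\in I_{t+1}:\rho_{\omega_{t+1}}(z)<1/2\}\big|\Big).
\]
For $u\in\R$ and $z=\phi_{\omega_t}^{-1}(u+t)$, let
\begin{align*}
g_t(u)&=\lambda_{\omega_t}(z)-\bar\lambda+a\big(\lambda_{\omega_{t+1}}(z)-\lambda_{\omega_t}(z)\big),\\
\xi_t(u)&=\rho_{\omega_t}(z)-1+a\big(\rho_{\omega_{t+1}}(z)-\rho_{\omega_t}(z)\big).
\end{align*}
Then $U_{t+1}=U_t+\xi_t(U_t)+d_t$. For fixed $u$ and $\omega_t$, the pair $\zeta_t(u)=(g_t(u),\xi_t(u))$ has mean zero under the original law of $W_{t+1}$. It is $C\chi_t$-Lipschitz in $u$, where $\chi_t=\one[t\text{ is a cut}]+1/a$. Note that $\sum_t\chi_t\le3T/a\le3\eps T$.

Let $\omega=\omega_{t+1}$. In the definition of $G_\omega(I_{t+1})$, take $x$ to be the $v_\omega$-weighted average of $\lambda_\omega\pm\eta\rho_\omega$ over $I_{t+1}$, or its value at $z_t$ if the weight vanishes. By (ii), the better sign gives
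\[
G_\omega(I_{t+1})\le\lambda_{\omega_t}(z_t)+\int_{I_{t+1}}\big(\mu-a\lambda'_\omega-\eta\one[\rho_\omega<1/2]\big)-\eta|d_t|+C\chi_t+\frac{C|I_{t+1}|}a .
\]
Summing over $t$ and applying summation by parts to the terms $a\lambda'_\omega$, we obtain
\begin{equation}\label{eq:step1}
\sum_tG_{\omega_t}(I_t)\le\bar\lambda T+\int_I\mu+\sum_tg_t(U_t)-\eta\cD+C\eps(T+|I|).
\end{equation}

\paragraph{Step 2: What the position reveals about the next step.}
Choose $l^*$ with $a/\eps\le2^{l^*}<2a/\eps$. Let $\Lambda_0,\dots,\Lambda_{l^*}$ be independent of each other and of the chain, with density $\varphi(x)=\frac14(1+|x|)e^{-|x|}$. The first two derivatives of $\ln\varphi$ are bounded by $1$. Define the blurred positions
\[
Z_t^l=U_t+\sum_{m\le l}2^m\Lambda_m .
\]
Let $\cF_t=(W_1,\dots,W_t)$. In a term with index $t$, the symbol $\widetilde\E$ denotes expectation after replacing $W_{t+1}$ by an independent sample from its original law, while keeping $\cF_t$ and all positions. Let $\kl_{l,t}$ be the relative entropy of the law of $(\cF_t,Z_t^l,W_{t+1})$ with respect to its law after this replacement. Adjoining $Z_t^{l+1},Z_t^{l+2},\dots$ does not change it. Set
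\begin{align*}
\kl_l&=\sum_t\kl_{l,t},&J&=\max_l2^l\kl_l+\E\cD+\eps T,\\
\cA_l&=\sum_t(\E+\widetilde\E)\big|\zeta_t(Z_t^l)-\zeta_t(Z_t^{l+1})\big|^2,&\cA&=\sum_{l<l^*}\sqrt{2^{-l}\cA_l}.
\end{align*}

Telescope $g_t(U_t)$ along $U_t,Z_t^0,\dots,Z_t^{l^*}$. The first differences contribute at most $C\eps T$ in total. All other terms have mean zero under $\widetilde\E$, and $\sum_t(\E+\widetilde\E)g_t(Z_t^{l^*})^2\le CTa$. By Lemma~\ref{lem:kl}(a) and Cauchy--Schwarz,
\begin{equation}\label{eq:gain}
\E\sum_tg_t(U_t)\le C\eps T+C\sum_{l<l^*}\sqrt{\cA_l\kl_l}+C\sqrt{Ta\,\kl_{l^*}}\le C\big(\cA+\sqrt{\eps T}\big)\sqrt J .
\end{equation}

Next we bound $J$. The conditioned law of $(W_1,\dots,W_T)$ has relative entropy at most $\eps^2T/a$ with respect to the original one. The chain rule therefore gives $\kl_l\le\eps^2T/a+\sum_t\mathsf I(W_{t+1};Z_t^l\mid\cF_t)$. Since $U_0$ is constant and $U_T$ is determined by $\cF_T$, we have $\ent(Z_0^l)=\ent(Z_T^l\mid\cF_T)$. Hence
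\begin{equation}\label{eq:tele}
\kl_l\le\frac{\eps^2T}a+\sum_t\Big(\ent(Z_{t+1}^l\mid\cF_{t+1})-\ent(Z_t^l\mid\cF_{t+1})\Big).
\end{equation}
Write $U_{t+1}-U_t=\xi_t(Z_t^0)+d_t^0$, so that $\E\sum_t|d_t^0|\le\E\cD+C\eps T$. Let primes denote a conditionally independent copy of all variables given $(\cF_{t+1},Z_t^l)$. Put
\[
\Xi_t=\xi_t(Z_t^0)-\xi_t(Z_t'^{\,0})=\sum_{m<l}(x_m-x_m'),\qquad x_m=\xi_t(Z_t^m)-\xi_t(Z_t^{m+1}).
\]
By Lemma~\ref{lem:move} and Taylor's theorem, the term with index $t$ in~\eqref{eq:tele} is at most
\[
2^{1-l}\E|d_t^0|-2^{-l}\E\big[(\ln\varphi)'(\Lambda_l')\,\Xi_t\big]+4^{-l}\E\,\Xi_t^2 .
\]
Minkowski's inequality gives $\sum_t\E\,\Xi_t^2\le4(\sum_{m<l}\sqrt{\cA_m})^2\le4\cdot2^l\cA^2$.

For the middle term, fix $m<l$, and let $\mathbf Z=(Z_t^m,\dots,Z_t^l)$, with copy $\mathbf Z'$. The quantity $(\ln\varphi)'(\Lambda_l')(x_m-x_m')$ is a function of $(\cF_t,\mathbf Z,\mathbf Z',W_{t+1})$, and it has mean zero under $\widetilde\E$. Since $\mathbf Z$ and $\mathbf Z'$ are independent given $(\cF_t,Z_t^l,W_{t+1})$, the relative entropy between the two laws of this tuple is
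\[
\kl_{l,t}+\mathsf I(W_{t+1};\mathbf Z,\mathbf Z'\mid\cF_t,Z_t^l)\le\kl_{l,t}+2(\kl_{m,t}-\kl_{l,t})\le2\kl_{m,t}.
\]
By Lemma~\ref{lem:kl}(a), the middle terms sum to at most $C2^{-l}\sum_{m<l}\sqrt{\cA_m\kl_m}\le C2^{-l}\cA\sqrt J$. Multiplying \eqref{eq:tele} by $2^l$, we find $J\le C(\E\cD+\eps T+\cA\sqrt J+\cA^2)$. As $J$ is finite,
\begin{equation}\label{eq:J}
J\le C\big(\E\cD+\eps T+\cA^2\big).
\end{equation}

\paragraph{Step 3: Cuts are spread out.}
Let $c_0=1/(16C_0)$. Call a bounded function $H\ge0$ \emph{$l$-regular} if $H(z+h)\le e^{c_0|h|2^{-l}}H(z)$ for all $z,h$. We claim that, for $0\le l\le j$ and $l$-regular $H$,
\begin{equation}\label{eq:occ}
\E\sum_t\chi_tH(z_t)\le C\beta_H,\qquad\text{where}\quad\beta_H=\frac1a\int H+2^{-l}\|H\|_\infty J .
\end{equation}
The difficulty is that the partition may stand still at no cost in states where $\rho_\omega$ vanishes. For a function $\Psi(\omega,\omega',z)\ge0$, write
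\[
\langle\Psi\rangle=\E\sum_{t\text{ a cut}}H(z_t)\Psi(\omega_t,\omega_{t+1},z_t),\qquad
[\Psi]=\frac1a\,\E\sum_t\sum_{\omega'}\pi_{\omega'}H(z_t)\Psi(\omega_t,\omega',z_t).
\]
Suppose that $\Psi\le C$ and that $\Psi$ is $(C\kappa/a)$-Lipschitz in $z$. A shift by $h$ changes $H\cdot(\Psi+\sqrt\kappa)$ by a factor of at most $e^{2c_0|h|2^{-l}}$. So its value at $z_t$ is within constant factors of its average, over the noise, at $\phi_{\omega_t}^{-1}(Z_t^l+t)$. We may therefore apply Lemma~\ref{lem:kl}(b) at the blurred position, with error $C\|H\|_\infty\kl_l\le C\beta_H$. This gives $\langle1\rangle\le C[1]+C\beta_H$, and then
\begin{equation}\label{eq:compare}
\langle\Psi\rangle\le C\big([\Psi]+\sqrt\kappa\,[1]+\beta_H\big),\qquad[\Psi]\le C\big(\langle\Psi\rangle+\sqrt\kappa\,[1]+\beta_H\big).
\end{equation}

By the definition of $d_t$, we have $\rho_{\omega_t}(z_t)\le C\min(1,|I_{t+1}|)+|d_t|$. Hence $[\rho_\omega]\le C\beta_H$.

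Now let $\sigma_\omega=\max(0,1-2\rho_\omega)$, and follow the quantity $H\sigma_{\omega_t}$ along the partition. Its net change is at most $\|H\|_\infty\le\beta_H$ in absolute value. Its total variation inside the intervals $I_t$ is at most $2^{-l}\|H\|_\infty\cD+\frac1a\int H$, because $\sigma_\omega>0$ only where $\rho_\omega<1/2$. The remaining changes occur at cuts. Since $\sigma_\omega-\sigma_{\omega'}=\sigma_\omega(1-\sigma_{\omega'})-\sigma_{\omega'}(1-\sigma_\omega)$, it follows that
\[
\langle\sigma_\omega(1-\sigma_{\omega'})\rangle\le\langle\sigma_{\omega'}(1-\sigma_\omega)\rangle+C\beta_H\le2\langle\rho_\omega\rangle+C\beta_H .
\]
At each point some state has $\rho_{\omega'}\ge1$, so $\sum_{\omega'}\pi_{\omega'}(1-\sigma_{\omega'})\ge1/C_0$. Using $1\le\sigma_\omega+2\rho_\omega$ and both parts of \eqref{eq:compare},
\[
[1]\le C_0[\sigma_\omega(1-\sigma_{\omega'})]+2[\rho_\omega]\le C\sqrt\kappa\,[1]+C\beta_H .
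\]
For small $\kappa$ this bounds $[1]$, and hence $\langle1\rangle$, by $C\beta_H$. This is~\eqref{eq:occ}.

For $l<j$ we use a variant with a smaller coefficient of $J$. Let $H\ge0$ be $l$-regular, or bounded and constant on dyadic intervals of length $2^l$. Put $l'=l+\lceil(j-l)/3\rceil$. The function $H^*(z)=\sup_hH(z+h)e^{-c_0|h|2^{-l'}}$ is $l'$-regular, dominates $H$, and has the same supremum. As $H(z)\le C2^{-l}\int_{z-2^l}^{z+2^l}H$, we have $\int H^*\le C2^{l'-l}\int H$. Thus
\begin{equation}\label{eq:occ2}
\E\sum_t\chi_tH(z_t)\le\frac{C2^{(j-l)/3}}a\int H+C2^{-(j-l)/3}2^{-l}\|H\|_\infty J .
\end{equation}

\paragraph{Step 4: Closing the estimates.}
Write $\mathbf f=(\lambda,\rho)$ and
\[
H_l(z)=4^{-l}\iint|\mathbf f(z')-\mathbf f(z'')|^2e^{-c_0(|z'-z|+|z''-z|)2^{-l}}dz'\,dz'' .
\]
Given the chain, the joint density of $\phi_{\omega_t}^{-1}(Z_t^l+t)$ and $\phi_{\omega_t}^{-1}(Z_t^{l+1}+t)$ is at most $C$ times this kernel at $z=z_t$. Hence $\cA_l\le Ca^2\,\E\sum_t\chi_tH_l(z_t)$. The function $H_l$ is $l$-regular, and
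\[
\|H_l\|_\infty\le C\min(1,\kappa2^{l-j})^2,\qquad\int H_l\le C2^{-l}\int_0^\infty\|\mathbf f(\cdot+h)-\mathbf f\|^2e^{-c_0h2^{-l-1}}dh .
\]
By Cauchy--Schwarz, $\cA^2\le C\sum_l2^{|l-j|/6}2^{-l}\cA_l$. For $l<j$ we apply \eqref{eq:occ2}. For $l\ge j$ we apply \eqref{eq:occ}, noting that $H_l$ is $j$-regular. The result is
\begin{align*}
\cA^2&\le C\sum_l2^{j-l+|l-j|/2}\int H_l+CJ\Big(\sum_{l<j}\kappa^22^{-(j-l)/6}+\sum_{l\ge j}2^{-5(l-j)/6}\min(1,\kappa2^{l-j})^2\Big)\\
&\le C\cN_j(\mathbf f)+C\sqrt\kappa\,J .
\end{align*}
Next apply \eqref{eq:occ2} to $H=2^l\one[e=2^l]$ and sum over $2^l\le\kappa a$. This gives $\E\sum_{t\text{ a cut}}e(z_t)\le C\cE+C\kappa^{1/3}J$.

For small $\kappa$, \eqref{eq:J} now yields $J\le C(\E\cD+\cE)$. Together with \eqref{eq:gain},
\[
\E\Big[\sum_tg_t(U_t)+C_0\sum_{t\text{ a cut}}e(z_t)\Big]\le C\cE+C\sqrt{\cE J}+C\kappa^{1/4}J\le\eta\,\E\cD+C\cE .
\]
By \eqref{eq:step1}, inequality \eqref{eq:look} holds in expectation with a constant that depends only on $C_0$ and $\eta$.
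\end{proof}

\subsection{Constructing certificates}

Our certificates come from the linear system
\begin{equation}\label{eq:ode}
\mu-a\lambda_\omega'=f_\omega-\lambda_\omega v_\omega\quad(\omega\in\Omega),\qquad\E_\pi\lambda_\omega=\bar\lambda .
\end{equation}
If $V=(f_\omega,v_\omega)_\omega$ is constant, the system has a constant solution, with $\mu$ equal to
\[
\mu^*(V)=\frac{\E_\pi[f_\omega/v_\omega]-\bar\lambda}{\E_\pi[1/v_\omega]} .
\]

\begin{lemma}\label{lem:ode}
Let $V$ be a signal with $|f_\omega|\le C$ and $c\le v_\omega\le C$. Let $\pi_\omega\ge c$ and $|\bar\lambda|\le C$. Then \eqref{eq:ode} has a unique bounded solution, and $\lambda$, $a\lambda'$, $\mu$ are $O(1)$. Moreover:
\begin{enumerate}
\item[(a)] Suppose that $\lambda^0$ is bounded and Lipschitz with $\E_\pi\lambda^0_\omega=\bar\lambda$, and that $(\lambda^0,\mu^0)$ satisfies the differential equations up to a uniform error $\varsigma$. Then $\lambda-\lambda^0$, $a(\lambda-\lambda^0)'$, and $\mu-\mu^0$ are $O(\varsigma)$.
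\item[(b)] Suppose that $V=\bar V+aY'$ outside a set $\cB$, where $\bar V$ and $Y$ are $(C/a)$-Lipschitz signals and $\bar V$ obeys the same bounds as $V$. Let $\vartheta$ be a signal with values in $[0,1]$. Suppose that $V,\bar V,Y,\vartheta$ are constant, and $V=\bar V$, at distance more than $Ca$ from an interval $I$. Then, with $\cE_0=\cN_j(\bar V)+\cN_j(Y)+|\cB|$,
\[
\cN_j(\lambda)\le C\cE_0,\qquad\left|\int_I\vartheta\cdot\big(\mu-\mu^*(\bar V)\big)\right|\le C\big(\cE_0+\cN_j(\vartheta)+a\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ subtract the $\pi$-mean from a vector, and multiply vectors coordinatewise. The system says that $a\lambda'=\Pi(v\lambda-f)$ and $\mu=\E_\pi(f_\omega-\lambda_\omega v_\omega)$. Run in the direction of decreasing $z$, the equation $ax'=\Pi(vx)$ is the forward equation, for the signed measure $\pi x$, of a chain that resamples from $\pi$ at rate $v_\omega/a\ge c/a$. It therefore contracts mean-zero vectors in $L^1(\pi)$ at exponential rate $c/a$. Apply Duhamel's formula to $x-\Pi G$. For bounded $g$ and bounded Lipschitz $G$, it shows that $ax'=\Pi(vx+g+aG')$ has a unique bounded mean-zero solution, and that
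\begin{equation}\label{eq:duhamel}
\|x\|_p\le C\big(\|g\|_p+\|G\|_p\big)\qquad(p=2,\infty).
\end{equation}
Taking $x=\lambda-\bar\lambda$ gives the first assertion, and taking $x=\lambda-\lambda^0$ gives (a).

For (b), let $E=V-\bar V-aY'$ and $E_1(z)=\int_0^\infty e^{-h}E(z+ah)\,dh$. Then $E=E_1-aE_1'$ and $\cN_j(E_1)\le C\|E\|^2\le C|\cB|$. So $V=P+aQ'$, where $P=\bar V+E_1$ and $Q=Y-E_1$ satisfy $\cN_j(P)+\cN_j(Q)\le C\cE_0$.

Let $\nabla$ denote the difference under a fixed shift, and let $\lambda^+$ be the shifted $\lambda$. Then $x=\nabla\lambda$ solves $ax'=\Pi(vx+\lambda^+\nabla v-\nabla f)$. Substitute $\nabla V=\nabla P+a(\nabla Q)'$, and use
\[
\lambda^+a(\nabla Q)'=a(\lambda^+\nabla Q)'-a(\lambda^+)'\,\nabla Q
\]
in the coordinates belonging to $v$. Now \eqref{eq:duhamel} gives $\|\nabla\lambda\|\le C(\|\nabla P\|+\|\nabla Q\|)$. Hence $\cN_j(\lambda)\le C\cE_0$.

Finally, substitute $V=\bar V+aY'+E$ in \eqref{eq:ode}, divide by $\bar v_\omega$, and average over $\omega$. This expresses $\vartheta\cdot(\mu-\mu^*(\bar V))$ as $O(\one_\cB)$ plus a bounded number of terms $aFG'$. In each term, $F$ is a Lipschitz function of $(\vartheta,\lambda,\bar V)$ and $G$ is a coordinate of $\lambda$ or $Y$. So \eqref{eq:area} bounds the integral over $\R$. Away from $I$ the integrand decays exponentially at rate $c/a$, so the integral outside $I$ is $O(a)$.
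\end{proof}

\section{Strings with two scales}\label{sec:two}

In this section and the next we fix $i$, and write $S=S_i$, $M=2i+1$, and $\theta=i(i+1)/q$. Let $K\ge8$ be an integer constant, to be chosen last. The constants $C$ and $c$ will not depend on $K$. Let $\eps=2^{-\ell}$ with $\ell$ an integer that is large in terms of all constants, and put
\[
j_1=(K+1)\ell,\qquad k_1=j_1+7\ell,\qquad k_2=k_1+K\ell,\qquad n_1=2^{j_1}\eps^{-6},\qquad n_2=2^{k_2}\eps^{-6}.
\]
Thus $n_2=\eps^{-2K-14}$. We always take $\ell\le j\le j_1$ and $k_1\le k\le k_2$. An event is \emph{overwhelming} if it has probability at least $1-\exp(-\eps^{-3})$.

We place the received word $y$ on consecutive unit intervals with integer endpoints. Its signal $r$ equals $e_b$ on an interval carrying the letter $b$. Outside $y$, it equals the uniform distribution on $[i]$. For a subinterval $I$ with integer endpoints, $y_I$ is the corresponding substring, left in its place. The following lemma combines bounds for independent blocks.

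\begin{lemma}\label{lem:blocks}
Let $X_1,\dots,X_T$ be independent strings of length $m\le n_2$, and let $|y|\le4MmT$. Suppose that $B_t(I)\ge-m-|I|/2$ and that $S(X_t,y_I)\le B_t(I)$ is overwhelming, for all $t$ and $I$. Then, with probability at least $1-e^{-T}$,
\[
S(X_1\cdots X_T,y)\le\max\sum_tB_t(I_t)+(M+1)\eps mT,
\]
where the maximum is over partitions of $y$ into consecutive intervals $I_1,\dots,I_T$.
\end{lemma}
\begin{proof}
There are at most $(Cn_2)^T$ partitions. The probability that some partition has $\eps T$ blocks violating their bounds is at most $(Cn_2)^T2^T\exp(-\eps^{-2}T)\le e^{-T}$. Since $S(X_t,y_I)\le Mm-|I|$, each violation is by at most $(M+1)m$.
\end{proof}

\subsection{Received words with constant letter frequencies}

Suppose that the letters of $y$ are finely mixed with frequencies $x$, a distribution on $\Sigma$. Matching a letter $b$ then uses $1/x_b$ symbols of $y$, so the letter is worth $\alpha_b(x)=\max(0,M-1/x_b)$. The loss per symbol of a balanced string with long runs is
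\[
\Phi(x)=\theta-\langle\bar p,\alpha(x)\rangle .
\]
With $A=\{b:x_b>1/M\}$, expanding the squares shows that
\begin{equation}\label{eq:Phi}
q\Phi(x)=(|A|-i)(|A|-i-1)+\sum_{b\in A}\frac{(1-|A|x_b)^2}{x_b}+|A|^2\sum_{b\notin A}x_b .
\end{equation}
Let $\cZ$ be the set of uniform distributions $u_A$ on sets $A$ of size $i$ or $i+1$. By \eqref{eq:Phi}, $\Phi$ vanishes on $\cZ$, and $\Phi(x)\ge c\,\mathrm{dist}(x,\cZ)^2$. From now on $A$ ranges over these sets. Let $m(x)=|A|$ for a point $u_A\in\cZ$ nearest to $x$.

Fix a small constant $r_0$ such that the balls of radius $2r_0$ around the points of $\cZ$ are disjoint. We require that, on the ball around $u_A$, we have $x_b>1/M$ for $b\in A$ and $x_b\le1/(4M)$ for $b\notin A$. The \emph{core} of $A$ is the open ball of radius $r_0$. Choose Lipschitz functions $\vartheta_A$ with values in $[0,1]$, equal to $1$ on the core and to $0$ outside the larger ball, and let $\vartheta_0=1-\sum_A\vartheta_A$. For distributions $p$ near $\bar p$, define
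\[
w_b(x)=\vartheta_0(x)+\sum_{A\ni b}\frac{\vartheta_A(x)}{x_b},\qquad v_p(x)=\frac1{\langle p,w(x)\rangle},\qquad f_p(x)=\langle p-\bar p,\alpha(x)\rangle\,v_p(x).
\]
These functions are Lipschitz, and $c\le v_p\le C$.

\begin{lemma}\label{lem:geom}
For all distributions $x$ and $x'$,
\begin{gather*}
|\alpha(x)-q\theta x|^2+|v_{\bar p}(x)w(x)-qx|^2\le C\Phi(x),\\
\left|\langle\bar p,w(x)\rangle-m(x')^2/q\right|\le C\big(\Phi(x)+|x-x'|^2\big).
\end{gather*}
\end{lemma}
\begin{proof}
Both vectors in the first line are Lipschitz in $x$. They vanish on $\cZ$, because $|A|(M-|A|)=q\theta$. In the second line, the left side equals $\Phi(x)$ if $x$ and $x'$ lie in the same core. Otherwise $\Phi(x)+|x-x'|^2\ge c$.
\end{proof}

\subsection{One scale}

Let $X^{j,p}\in\Sigma^{n_1}$ be the $(p,2^j)$-chain, read as a string.

\begin{lemma}\label{lem:one}
There are constants $\eta_1,c,C>0$ such that the following holds. For all $y$ and $j$ there is a distribution-valued signal $s$ with $\|s-r_j\|^2\le C\cR_j(r)$ such that, for all $I$ and all $p$ with $|p-\bar p|\le\eta_1$, it is overwhelming that
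\[
S(X^{j,p},y_I)\le\int_I\big(f_p(s)-c\,\Phi(s)+C\res_j[r]\big)-\eta_1\Big|n_1-\int_Iv_p(s)\Big|+C\eps(n_1+|I|).
\]
The right side is at least $-n_1-|I|/2$.
\end{lemma}
\begin{proof}
The last assertion holds once $\eta_1$ and $c$ are small. Let $a=2^j$. We first choose small constants $\eta$ and $\eta_1$, then take $\kappa$ from Theorem~\ref{thm:look}, and then choose a much smaller constant $\kappa_1$ such that $a/\kappa_1=2^{j'}$ is a power of two.

\paragraph{Regularizing $y$.}
Consider the dyadic intervals of length between $2$ and $2^{j'}$ that have a half on which the average of $r$ differs from $r_{j'}$ by more than $\kappa_1$. Let $\cQ_0$ be the family of maximal such intervals. Let $\tilde r$ be obtained from $r$ by averaging over each member of $\cQ_0$. By maximality, $|\tilde r-r_{j'}|\le\kappa_1$ everywhere. Also $|D_l\tilde r|\le|D_lr|$, so $\cR_j(\tilde r)\le\cR_j(r)$. Define $s(z)$ as the average of $\tilde r$ over $[z-2^{j'},z+2^{j'}]$. It is $(C\kappa_1/a)$-Lipschitz.

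Replacing $y$ by $y_I$ changes $s$ on $I$ only within distance $O(a)$ of the endpoints. By \eqref{eq:local}, we may therefore assume that $y=y_I$, and prove the bound with $\cR=\cR_j(r)$ in place of $\int_I\res_j[r]$.

Let $\cB=\{z:|s(z)-r_{j'}(z)|>\kappa_1\}$, so that $|\tilde r-s|\le2\kappa_1$ outside $\cB$. Apply Lemma~\ref{lem:haar} to $\tilde r$, and note that $\tilde r_{j'}=r_{j'}$ and that $j'-j$ is a constant. We get $\tilde r=s+aY'$ with
\[
\cN_j(s)+\cN_j(Y)+\|s-r_j\|^2+|\cB|\le C\cR .
\]
The members of $\cQ_0$ of length $2^l$ have total length at most $2\kappa_1^{-2}\|r_{l-1}-r_{j'}\|^2$. Summing over $l$ gives $a^{-1/2}\sum_{Q\in\cQ_0}|Q|^{3/2}\le C\cR$. In particular, the members longer than $\kappa a$ have total length at most $C\cR$. Let $\cQ$ consist of the other members.

We use the model of Section~\ref{sec:look} with $\pi=p$, $v_b=\tilde r_b$, $f_b=M\tilde r_b$, and $\cJ=[0,M]$. Then $G_b(I')=M\min(1,\int_{I'}\tilde r_b)$. The cuts split $X^{j,p}$ into constant pieces $b^N$. An optimal alignment assigns an interval $I'$ to each piece, and makes at most $\min(N,\int_{I'}r_b)$ matches there. Replacing $r$ by $\tilde r$ changes this number by at most the values of $e$ at the two ends of $I'$, plus the length of $I'$ covered by $\cQ_0\setminus\cQ$. Now split $I'$ into $N$ intervals with equal integrals of $\tilde r_b$. This produces a partition with
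\begin{equation}\label{eq:reduce}
M\LCS(X^{j,p},y)\le\sum_tG_{\omega_t}(I_t)+2M\sum_{t\text{ a cut}}e(z_t)+C\cR+Ca .
\end{equation}

\paragraph{The certificate.}
Fix $\bar\lambda\in\{\theta-\eta_1,\theta+\eta_1\}$. Until \eqref{eq:mu}, the constants do not depend on $\eta$, $\eta_1$, or $\kappa_1$. For each $A$, solve
\[
\nu^A+a(\rho_b^A)'=\rho_b^A\big(\max(s_b,1/M)+(\tilde r_b-s_b)\one_{\R\setminus\cB}\big)\quad(b\in A),\qquad\sum_{b\in A}p_b\rho_b^A=1 .
\]
This is \eqref{eq:ode} on the state space $A$, with $\pi$ proportional to $p$, $f=0$, and $\mu=-\nu^A$. Put $\nu_*^A=\big(\sum_{b\in A}p_b/\max(s_b,1/M)\big)^{-1}$. By Lemma~\ref{lem:ode}(a),
\[
\nu^A=\nu_*^A+O(\kappa_1),\qquad\rho_b^A=\frac{\nu_*^A}{\max(s_b,1/M)}+O(\kappa_1),\qquad a(\rho_b^A)'=O(\kappa_1).
\]
Let $\Theta_A=M\sum_{b\in A}p_b-\bar\lambda$. Set $\lambda_b^A=M-\Theta_A\rho_b^A$ for $b\in A$, and $\lambda_b^A=\rho_b^A=0$ for $b\notin A$. Wherever $\vartheta_A(s)>0$,
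\begin{equation}\label{eq:frozen}
\Theta_A\nu_*^A=1+\big(\langle p,\alpha(s)\rangle-\bar\lambda\big)\nu_*^A .
\end{equation}
For $s=u_A$, $p=\bar p$, and $\bar\lambda=\theta$, the main terms of $\rho_b^A$ and $\lambda_b^A$ on $A$ are $q/|A|\ge1$ and $M-|A|\in[1,M-1]$. Since $r_0$, $\eta_1$, and $\kappa_1$ are small, wherever $\vartheta_A(s)>0$ we have
\[
\Theta_A\nu^A\ge\tfrac12,\qquad\rho_b^A\ge\tfrac12,\qquad\tfrac12\le\lambda_b^A\le M-\tfrac12\qquad(b\in A).
\]

Outside the cores we have $\Phi(s)\ge c$, so $\langle p,\alpha(s)\rangle-\bar\lambda\le-c$ if $\eta_1$ is small. For this region define
\[
\Theta_0=\frac{M-\bar\lambda}{M-\langle p,\alpha(s)\rangle}\in[c,1-c],\qquad\lambda_b^0=M-\Theta_0\big(M-\alpha_b(s)\big),\qquad\rho_b^0=\nu^0=1 .
\]
Finally, let
\[
(\lambda,\rho,\nu)=\vartheta_0(s)(\lambda^0,\rho^0,\nu^0)+\sum_A\vartheta_A(s)(\lambda^A,\rho^A,\nu^A),
\]
and let $\mu$ be the least function satisfying condition (ii) of Definition~\ref{def:cert}. For small $\eta$, each triple satisfies the pointwise conditions in (i) wherever its weight is positive. The functions $\lambda$ and $\rho$ are $(C\kappa_1/a)$-Lipschitz. So we have a $(C_0,\eta,\kappa)$-certificate of mean $\bar\lambda$, with $C_0\ge2M$ depending only on $q$.

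\paragraph{Its value.}
Consider a point outside $\cB$. Suppose first that $s$ lies in the core of $A$. For $b\in A$, condition (ii) reads $\mu\ge\Theta_A\nu^A$. For $b\notin A$ it reads $\mu\ge M\tilde r_b+\eta\nu+\eta$, and this right side is at most $1/2$. So $\mu=\Theta_A\nu^A$. Here $\nu_*^A=v_p(s)$, and the right side of \eqref{eq:frozen} equals $1+f_p(s)-(\bar\lambda-\theta+\Phi(s))v_p(s)$.

Suppose next that $s$ lies in no core. Then $(M-\lambda_b^0)s_b\le\Theta_0\le1-c$. If $\vartheta_A(s)>0$, then $(M-\lambda_b^A)s_b$ is at most $1-c+O(\kappa_1)$ for $b\in A$, by \eqref{eq:frozen}, and at most $1/4$ for $b\notin A$. Hence $\mu\le1-c+O(\eta+\kappa_1)$, while $f_p(s)$ and $(\bar\lambda-\theta)v_p(s)$ are $O(\eta_1)$.

Combining the cases, for a sufficiently small constant $c$ we have
\begin{equation}\label{eq:mu}
\mu-1\le f_p(s)-(\bar\lambda-\theta)v_p(s)-c\,\Phi(s)+\sum_A\Theta_A\vartheta_A(s)(\nu^A-\nu_*^A)+C\one_\cB .
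\end{equation}
By Lemma~\ref{lem:ode}(b), the last two terms integrate over $I$ to at most $C(\cR+a)$, and $\cN_j(\rho^A)\le C\cR$. Since $\lambda$ and $\rho$ are Lipschitz functions of $s$ and the $\rho^A$, also $\cN_j(\lambda)+\cN_j(\rho)\le C\cR$. Theorem~\ref{thm:look} and \eqref{eq:reduce} now give, except with probability $2\exp(-\eps^{-4})$,
\[
S(X^{j,p},y)\le(\bar\lambda-\theta)\Big(n_1-\int_Iv_p(s)\Big)+\int_I\big(f_p(s)-c\,\Phi(s)\big)+C\cR+C\eps(n_1+|I|).
\]
Taking the better of the two values of $\bar\lambda$ finishes the proof.
\end{proof}

\subsection{A slowly changing bias creates a penalty}

Let $\beta>0$ be any sufficiently small constant, and put $p^\omega=\bar p+\beta(e_\omega-\bar p)$ for $\omega\in\Sigma$. Define $X^{j,k}\in\Sigma^{n_2}$ as follows. Run the $(\bar p,2^k/n_1)$-chain for $n_2/n_1$ steps, and replace each state $\omega_t$ by an independent copy of $X^{j,p^{\omega_t}}$.

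Let $F(x)=\big(x,(f_{p^\omega}(x),v_{p^\omega}(x))_{\omega}\big)$. Define the \emph{resonance} $\res_{j,k}$ and the \emph{penalty} $\pen_{j,k}$ by averaging
\[
\res_j[r]+\res_k[F(r_j)]\qquad\text{and}\qquad|r_j-r_k|^2,
\]
respectively, over dyadic intervals of length $\eps n_2$. Both are bounded by $C$. Define the \emph{clock}
\[
\tau(I)=\int_I\frac q{m(r_{k_1})^2} .
\]
It estimates how many symbols of $X^{j,k}$ are used up by $y_I$. It will be important that the clock does not depend on $(j,k)$.

\begin{lemma}\label{lem:two}
There are constants $\eta_2,c,C>0$ such that, for all $y$, $I$, $j$, and $k$, it is overwhelming that
\[
S(X^{j,k},y_I)\le\int_I\big(C\res_{j,k}-c\pen_{j,k}\big)-\eta_2|n_2-\tau(I)|+C\eps(n_2+|I|).
\]
The right side is at least $-n_2-|I|/2$.
\end{lemma}
\begin{proof}
The last assertion holds for small $\eta_2$ and $c$, and it makes the lemma trivial when $|I|>4Mn_2$. So assume that $|I|\le4Mn_2$. Changes within distance $O(\eps n_2)$ of the endpoints of $I$ are negligible. By \eqref{eq:local}, we may therefore assume that $y=y_I$, and it suffices to prove that
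\begin{equation}\label{eq:two-goal}
S(X^{j,k},y)\le-c\|r_j-r_k\|^2-\eta_2|n_2-\tau(I)|+C\cE_1,
\end{equation}
where $\cE_1=\cR_j(r)+\cR_k(F(r_j))+\eps n_2$.

Take $s$ from Lemma~\ref{lem:one}, and let $V=(f_\omega,v_\omega)_\omega$ with $f_\omega=f_{p^\omega}(s)$ and $v_\omega=v_{p^\omega}(s)$. A bar over a signal denotes its average over $[z-2^k,z+2^k]$. Since $F$ is Lipschitz and $\|s-r_j\|^2\le C\cE_1$, we have $\cR_k(V)\le C\cE_1$. Lemma~\ref{lem:haar} likewise gives $\|\bar s-r_k\|^2\le C\cE_1$.

Condition on the chain and apply Lemmas~\ref{lem:blocks} and~\ref{lem:one}. If lengths are measured in units of $n_1$, the state-dependent part of the bound for a block is exactly $G_\omega(I_t)$, with $\cJ=[-\eta_1,\eta_1]$. The parameter of the chain is $a=2^k/n_1\ge1/\eps$.

Let $\eta_2\le\eta_1/4$. Let $(\lambda,\mu)$ solve \eqref{eq:ode} with $\bar\lambda=\pm\eta_2$, and let $(\rho,-\nu)$ solve it with $f=0$ and mean $1$. We have $f_\omega=O(\beta)$ and $v_\omega=v_{\bar p}(s)+O(\beta)$. By Lemma~\ref{lem:ode}(a), the functions $\lambda-\bar\lambda$, $\rho-1$, $a\lambda'$, $a\rho'$, and $\nu-v_{\bar p}(s)$ are all $O(\beta)$. For small $\beta$ this is a certificate with $\eta=\eta_1/4$ to which Theorem~\ref{thm:look} applies, with $\cQ=\emptyset$. Using Lemmas~\ref{lem:haar} and~\ref{lem:ode}(b) and returning to the original units, it is overwhelming that, for both signs,
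\begin{equation}\label{eq:two-mid}
S(X^{j,k},y)\le\bar\lambda n_2+\int_I\big(\mu^*(\bar V)-c\,\Phi(s)\big)+C\cE_1 .
\end{equation}

We now estimate $\mu^*(\bar V)$ at a point $z$, with constants that do not depend on $\beta$ or $\eta_2$. Let $\Var(z)$ be the variance of $s$ on the window $[z-2^k,z+2^k]$. Let $s^1,s^2$ be the values of $s$ at two independent points of the window, drawn with density proportional to $v_{\bar p}(s)$. This density is within constant factors of the uniform one. For $t=1,2$, put
\[
g_t=\langle e_\omega-\bar p,\alpha(s^t)\rangle,\qquad h_t=\langle e_\omega-\bar p,v_{\bar p}(s^t)w(s^t)\rangle,\qquad\psi_t=\frac1{1+\beta h_t}.
\]
Since $v_{p^\omega}(s^t)=\psi_tv_{\bar p}(s^t)$, we have
\[
\frac{\bar f_\omega}{\bar v_\omega}=\beta\,\frac{\E[g_1\psi_1]}{\E\psi_1}=\beta\,\E g_1-\frac{\beta^2}{2\E\psi_1}\E\big[\psi_1\psi_2(g_1-g_2)(h_1-h_2)\big].
\]
The first term vanishes when averaged over $\omega$. By Lemma~\ref{lem:geom},
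\[
(g_1-g_2)(h_1-h_2)\ge c\,(s^1_\omega-s^2_\omega)^2-C\big(\Phi(s^1)+\Phi(s^2)\big).
\]
Therefore
\begin{equation}\label{eq:penalty}
\E_\omega[\bar f_\omega/\bar v_\omega]\le-c\beta^2\Var+C\beta^2\,\overline{\Phi(s)} .
\end{equation}
This is the source of the penalty.

Next, $1/\bar v_\omega$ is the harmonic mean of $\langle p^\omega,w(s)\rangle$ over the window, so it is within $C\Var$ of the arithmetic mean. Averaging over $\omega$ and applying Lemma~\ref{lem:geom} with $x'=r_{k_1}(z)$ gives
\begin{equation}\label{eq:clock}
\big|\E_\omega[1/\bar v_\omega]-m(r_{k_1})^2/q\big|\le C\big(\Var+\overline{\Phi(s)}+|\bar s-r_{k_1}|^2\big).
\end{equation}

The Fourier multiplier of the window average takes values in $[-1/2,1]$, where $1-x^2\ge(1-x)^2/3$. So Plancherel gives $\int\Var\ge\|s-\bar s\|^2/3$, and hence
\[
\|r_j-r_k\|^2\le C\int\Var+C\cE_1 .
\]
Since $j\le k_1\le k$, we also have $\|\bar s-r_{k_1}\|^2\le2\|r_j-r_k\|^2+C\cE_1$. Moreover, $\int\overline{\Phi(s)}=\int\Phi(s)$, and all these integrands vanish at distance more than $C2^k$ from $I$. Substituting \eqref{eq:penalty} and \eqref{eq:clock} into \eqref{eq:two-mid} now yields
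\[
S(X^{j,k},y)\le\bar\lambda\big(n_2-\tau(I)\big)-(c\beta^2-C\eta_2)\int\Var-(c-C\beta^2-C\eta_2)\int\Phi(s)+C\cE_1 .
\]
Choose $\beta$ small, then $\eta_2$ much smaller than $\beta^2$, and take the better sign of $\bar\lambda$. This proves~\eqref{eq:two-goal}.
\end{proof}

\section{Mixing the scales}\label{sec:mix}

We can now prove the main technical result.

\mainthm*

A \emph{type} is a pair $\iota=(j,k)$. In a random type, $j\in\{\ell,\dots,j_1\}$ and $k\in\{k_1,\dots,k_2\}$ are independent, with probabilities proportional to $2^{j/K}$ and $2^{-k/K}$. The first step is to show that, on average, resonance is a small fraction of the penalty.

\begin{lemma}\label{lem:avg}
At every point, $\E_\iota\res_\iota\le\frac CK\,\E_\iota\pen_\iota+C\eps$.
\end{lemma}
\begin{proof}
Each value $j$ has probability at most $\frac CK2^{(j-j_1)/K}$. Since $K\ge8$, summing geometric series gives
\[
\E\,2^{-|l-j|/4}\le\frac CK\min\big(1,2^{(l-j_1)/K}\big)\le\frac CK\big(\Pr[j\le l]+\eps\big)
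\]
for every $l$. For $l\ge k_1$ the left side is also at most $\eps$. Hence
\[
\E\,2^{-|l-j|/4}\le\frac CK\Pr[j\le l<k]+C\eps,\qquad\text{and similarly}\qquad\E\,2^{-|l-k|/4}\le\frac CK\Pr[l<k]+C\eps .
\]
Fix a dyadic interval of length $\eps n_2$, and take all averages over it. By orthogonality, the averages of $|D_lr|^2$ over the relevant levels sum to at most $1$, and those with $j\le l<k$ sum to $\pen_{j,k}$. So the first inequality bounds the contribution of $\res_j[r]$.

Now fix $j$. The averages of $|D_lF(r_j)|^2$ sum to at most $C$. Those with $l<k$ sum to the mean variance of $F(r_j)$ within dyadic intervals of length $2^k$. This is at most $C\pen_{j,k}$, because $F$ is Lipschitz. So the second inequality bounds the contribution of $\res_k[F(r_j)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=Tn_2$ with $T\ge1/\eps$. Draw independent types $\iota_0,\dots,\iota_T$ and $T$ fair coins. Block $t$ gets type $\iota_t$ if coin $t$ is heads, and type $\iota_{t-1}$ otherwise. Given the types, $X$ is the concatenation of independent strings $X^{j,k}$ of those types. The coins prevent $y$ from hiding its penalties at block boundaries. We will show that
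\begin{equation}\label{eq:final}
\Pr[S(X,y)>C\eps n]\le2e^{-\eps T}.
\end{equation}
We may assume that $y$ occupies $[0,|y|)$ and that $|y|\le Mn$, since longer words have negative score.

\paragraph{Passing to the clock.}
Apply Lemma~\ref{lem:blocks} conditionally on the types. As $B_t(I)$ take the minimum of $Mn_2-|I|/2$ and the bound in Lemma~\ref{lem:two}. Change variables to $u(z)=\frac1{n_2}\int_0^zq/m(r_{k_1})^2$. A partition becomes a sequence $0=u_0\le\dots\le u_T$, and we put
\[
\cD=\sum_t|u_t-u_{t-1}-1| .
\]
Let $R_\iota(u)$ and $P_\iota(u)$ be the functions $C\res_\iota$ and $c\pen_\iota$ of Lemma~\ref{lem:two}, multiplied by $m(r_{k_1})^2/q$. They are bounded. By Lemma~\ref{lem:avg}, their means over $\iota$ satisfy $\bar R\le\frac CK\bar P+C\eps$.

There are constants $C_1,\eta_3>0$ such that, for every small $\varsigma>0$ and every block $t$ of type $\iota$,
\[
\frac{B_t(I_t)}{n_2}\le\int_{u_{t-1}}^{u_{t-1}+C_1}R_\iota-\varsigma\int_{u_{t-1}}^{u_t}P_\iota-\eta_3|u_t-u_{t-1}-1|+C\eps .
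\]
This follows from Lemma~\ref{lem:two} when $u_t-u_{t-1}\le C_1$, and from $B_t(I_t)\le Mn_2-|I_t|/2$ otherwise.

Take a large constant $C_2$ and smooth compactly supported functions $\varpi_1\ge2\cdot\one_{[0,C_2]}$ and $\one_{[1/8,11/8]}\le\varpi_2\le\one_{[0,3/2]}$. For $0\le t\le T-2$, let $W_t$ consist of $\iota_{t+1}$ and the coins $t+1$ and $t+2$. Call $W_t$ \emph{paired} if these coins are heads and tails, in this order, so that both blocks use $\iota_{t+1}$. Define
\[
\Gamma(W_t,u)=\int\varpi_1(h)R_{\iota_{t+1}}(u+h)\,dh-\varsigma\,\one[W_t\text{ is paired}]\int\varpi_2(h)P_{\iota_{t+1}}(u+h)\,dh .
\]
The first term covers the resonance of the blocks that use $\iota_{t+1}$, unless $u_{t+1}-u_t>C_2-C_1$. In that case the missing amount is at most $\frac{\eta_3}4|u_{t+1}-u_t-1|$, since $C_2$ is large. Distinct pairs of blocks are disjoint. A pair covers $[u_t,u_t+3/2]$ unless it contributes at least $1/2$ to $\cD$, and in that case the missing penalty is at most $C\varsigma\le\eta_3/8$. The first and last blocks contribute $O(1)$. Altogether,
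\begin{equation}\label{eq:Gamma}
\frac1{n_2}\sum_tB_t(I_t)\le\sum_{t=0}^{T-2}\Gamma(W_t,u_t)-\frac{\eta_3}2\cD+C\eps T .
\end{equation}

\paragraph{The alignment cannot choose the types it meets.}
Condition on any event of probability at least $e^{-\eps T}$ determined by the types and coins, and choose a partition for each outcome. It suffices to show that the right side of \eqref{eq:Gamma} has expectation at most $C\eps T$. Indeed, it then exceeds $C\eps T$ for some partition with probability less than $e^{-\eps T}$, which gives~\eqref{eq:final}.

Let $\Lambda$ be independent noise with density $\frac12e^{-|x|}$, and let $Z_t=u_t+\Lambda$. Let $\cF_t=(W_{t-2},W_{t-4},\dots)$. As before, $\widetilde\E$ replaces $W_t$ by a fresh sample from its original law, and $\kl_t$ is the relative entropy between the two laws of $(\cF_t,Z_t,W_t)$. The $W_t$ of one parity were originally independent, so the chain rule gives
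\[
\sum_t\kl_t\le2\eps T+\sum_t\big(\ent(Z_t\mid\cF_t)-\ent(Z_t\mid\cF_{t+2})\big).
\]
By Lemma~\ref{lem:move}, $\ent(Z_{t+2}\mid\cF_{t+2})-\ent(Z_t\mid\cF_{t+2})\le2\E|u_{t+2}-u_t-2|$. For $t\in\{0,1\}$ the same lemma gives $\ent(Z_t)\le\ent(\Lambda)+2\E|u_t-t|$. Every entropy in the sum is at least $\ent(\Lambda)$. Telescoping, we get $\sum_t\kl_t\le2\eps T+C\,\E\cD$.

Put $\Gamma^*=\Gamma-\partial_u^2\Gamma$. The density of $\Lambda$ is the fundamental solution of $1-\partial^2$, so $\E_\Lambda\Gamma^*(W,u+\Lambda)=\Gamma(W,u)$. The function $\Gamma^*$ is bounded. Its square is at most $C$ times the integral of $R_\iota+\varsigma^2P_\iota$ over a window of constant length around $u$. Apply Lemma~\ref{lem:kl}(c) to $\Gamma^*(W_t,Z_t)$, with a small constant $\eta$ that does not depend on $\varsigma$ or $K$. A fresh $W_t$ is paired with probability $1/4$, so
\begin{align*}
\E\sum_t\Gamma(W_t,u_t)\le{}&\frac{\eta_3}4\E\cD+C\eps T+C\Big(\frac1K+\varsigma^2\Big)\E\sum_t\int e^{-|h|}\bar P(u_t+h)\,dh\\
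&-\frac\varsigma4\,\E\sum_t\int_{1/8}^{11/8}\bar P(u_t+h)\,dh .
\end{align*}

Let $\mathcal P=\int_0^{u_T}\bar P$. At most $2\cD$ indices have $u_{t+1}-u_t<1/2$, and the remaining points $u_t$ are $1/2$-separated. So the first sum of integrals is at most $C(\mathcal P+\cD+1)$. The intervals $[u_t+1/8,u_t+11/8]$ cover $[0,u_T]$ except for a set of measure at most $C(\cD+1)$. So the second sum is at least $\mathcal P-C(\cD+1)$.

Choose $\varsigma$ small and then $K$ large. The coefficient of $\mathcal P$ becomes negative, and that of $\E\cD$ becomes at most $\eta_3/2$. This proves~\eqref{eq:final}.

\paragraph{Conclusion.}
The distribution of $X$ depends on $i$ only through $\beta$ and $K$. We may take $\beta$ small enough, and then $K$ large enough, for all $i$ at once, and apply a union bound over $i$. For a general length $n\ge n_2/\eps$, we append fewer than $n_2\le\eps n$ fixed symbols, which raises each score by at most $2q\eps n$. Since $n_2=\eps^{-2K-14}$, replacing $\eps$ by a power of two that is smaller by a constant factor gives the theorem.
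\end{proof}

\section{From the random string to codes}\label{sec:codes}

Call $\cC\subseteq\Sigma^n$ \emph{$(\eps,L)$-resilient} if, for every $y$, at most $L$ codewords $x$ satisfy $\max_iS_i(x,y)\ge\eps n$. By \eqref{eq:score-gap}, such a code is $(\gamma,\delta,L)$-list-decodable whenever $\gap_q(\gamma,\delta)\ge\eps$. Only strings with $|y|\le2qn$ can have a positive score, and there are at most $q^{3qn}$ of them.

\subsection{The capacity}

\capthm*

\begin{proof}
The upper bound is \cite[Theorem 2.2]{HS22}. For the lower bound, it suffices to construct $(\eps,\mathrm{poly}(1/\eps))$-resilient codes of rate $\mathrm{poly}(\eps)$ for $\eps\le1/2$.

Let $q^{-Rn}$, with $R=\mathrm{poly}(\eps)$, be the bound in Theorem~\ref{thm:main}. Take $\lfloor q^{Rn/2}\rfloor$ independent samples of $X$, and let $L=\lceil6q/R\rceil$. Count the pairs consisting of a string $y$ and a set of $L+1$ samples that all have a score of at least $\eps n$ against $y$. The expected count is at most $q^{3qn-Rn(L+1)/2}<1$, so some outcome has no such pair. Since $S_1(x,x)\ge n$, no word occurs more than $L$ times in this outcome. Removing repetitions leaves an $(\eps,L)$-resilient code of rate at least $R/3$, for all $n\ge\mathrm{poly}(1/\eps)$.
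\end{proof}

This code can be found deterministically in time $2^{O(n)}$. A distribution as in Theorem~\ref{thm:main} is a feasible point of a linear program of size $2^{O(n)}$. The samples can then be fixed one at a time by the method of conditional expectations, because for each $y$ the expected count depends only on how many of the fixed samples have a large score against $y$.

\subsection{Efficient encoding and decoding}

We use the algorithm of Guruswami and Sudan~\cite{GS99}. Given $P$ points in $\mathbb F^2$ and $t>\sqrt{dP}$, it finds all polynomials of degree at most $d$ that pass through at least $t$ of the points, in time polynomial in $P$ and $|\mathbb F|$. If $t>2\sqrt{dP}$, inclusion--exclusion shows that there are at most $2P/t$ such polynomials.

\begin{lemma}\label{lem:concat}
Let $N\ge CL/\eps^4$ be a prime power, and let $m\ge4/\eps$. From an $(\eps,L)$-resilient code of length $m$ with $N^2$ codewords one can build a $(3\eps,O(L/\eps^3))$-resilient code of length $Nm$ with $N^{\Omega(\eps^4N/L)}$ codewords. Encoding and computing the list take time $\mathrm{poly}(N,m)$.
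\end{lemma}
\begin{proof}
Index the given code by $\mathbb F_N^2$. Encode a polynomial $g$ of degree at most $d$ by concatenating the words with indices $(x,g(x))$ for $x\in\mathbb F_N$.

Suppose that this codeword has score $S_i\ge3\eps Nm$ against $y$. Split $y$ optimally among the blocks. Each block scores at most $2qm$, so at least $t=\eps N/(2q)$ blocks score at least $2\eps m$. The substring assigned to such a block has length at most $2qm$. Extend it until each endpoint is a multiple of $\lfloor\eps m/2\rfloor$ or the end of $y$. The score stays at least $\eps m$.

There are $O(N/\eps^2)$ windows of this form. For each of them, the decoder lists by exhaustive search the at most $L$ inner codewords with a score of at least $\eps m$. This yields at most $P=O(LN/\eps^2)$ points, and at least $t$ of them lie on the graph of $g$. For $d=\lfloor c\eps^4N/L\rfloor$ we have $t>2\sqrt{dP}$, so the algorithm above finds $g$ in a list of size $O(L/\eps^3)$.
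\end{proof}

\effthm*

\begin{proof}
Suppose that $(\eps,L)$-resilient codes of rate $R$ are available at all lengths at least $\mathrm{poly}(1/\eps)$, where $L$ and $1/R$ are $\mathrm{poly}(1/\eps)$. Given $n$, choose an available length $m_0=\mathrm{poly}(1/\eps)\log n$ that is at least $\max(2q/\eps,\,2R^{-1}\log_qn)$. Choose a power of two $N\in[n/(2m_0),n/m_0]$, and let $m=\lfloor n/N\rfloor$.

For $n\ge\mathrm{poly}(1/\eps)$, we have $N\ge\sqrt n$ and Lemma~\ref{lem:concat} applies. Padding with $n-Nm\le\eps n/(2q)$ fixed symbols gives a $(4\eps,O(L/\eps^3))$-resilient code of length $n$ and rate $\Omega(\eps^4R/L)$.

Apply this step twice, starting from the codes in the proof of Theorem~\ref{thm:cap} with $\eps/16$ in place of $\eps$. The innermost code has length $\mathrm{poly}(1/\eps)\log\log n$, so it is found in time $2^{\mathrm{poly}(1/\eps)\log\log n}\le2^{\mathrm{poly}(1/\eps)}n$. The rest of the construction, the encoding, and the decoding take time $\mathrm{poly}(n/\eps)$.
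\end{proof}

\end{document}
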